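# Exact Limits on Giant Magneto-Resistance at Optical Frequencies in Doped Manganites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact sum rules are derived for the optical spectral weight that a magnetic field adds to the $e_g$ band of a manganite. For pure double exchange, the added weight integrated over $\ln T$ cannot exceed the saturation Zeeman energy, 1.9 meV per Mn at 8.9 T and 30% doping. In the small-polaron limit the ceiling is twice as high. These bounds hold for quantum spins and contain no adjustable parameter. With Jahn-Teller coupling the first bound holds after the released elastic energy is subtracted. For one carrier on a cubic lattice it is proved that this coupling can break both ceilings by an arbitrarily large factor, and that field and cooling then move the entire spectrum to low frequency through a single explicit variable.

---

The hole-doped manganites (Ln)$_{1-x}$(A)$_x$MnO$_3$ respond to a magnetic field over an unusually wide range of energies. Kaplan *et al.* [1] found that in Nd$_{0.7}$Sr$_{0.3}$MnO$_3$ a Zeeman splitting of about 1 meV rearranges the optical conductivity on the scale of 1 eV, raises its integrated weight, and imitates cooling. They showed these observations to be consistent with double exchange [2] acting together with a dynamic Jahn-Teller (J-T) effect [3,4]. Later comparisons with dynamical mean-field theory indicated that double exchange alone is insufficient [5,6], as had been argued from transport [7]. Those calculations use classical spins and depend on the parameters chosen. With a realistic band structure, Michaelis and Millis [8] found that the proposed relation between spectral weight and $T_c$ is not universal. They also asked whether spin disorder can still control the lattice distortions at moderate Hund coupling. We know of no exact statement of how large the field effect can be in any of these models.

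In this paper we obtain such statements at arbitrary doping. They turn the qualitative comparison of Ref. [1] into parameter-free inequalities, which constrain the small-polaron picture as well as double exchange. We then prove that a model with J-T coupling escapes these inequalities and shows the three effects listed above. The second result is for a single carrier, but it uses quantum spins, three dimensions, and no mean-field approximation.

The systems considered have $N$ Mn sites on a cubic lattice of spacing $a$, a fixed number $N(1-x)$ of $e_g$ electrons, and the Hamiltonian
$$\mathcal H=-t\mathcal K+V-hS^z,\qquad h=2\mu_BH\ge0 .\tag{1}$$
Here $\mathcal K$ is a nearest-neighbor hopping operator with any orbital structure and bond disorder, and $S^z$ is the total spin component. The term $V$ contains the remaining interactions and conserves the charge on each site. Both $\mathcal K$ and $V$ are invariant under spin rotations. An infinite Hund coupling $J_H$ or Coulomb energy $U$ is included by projecting $\mathcal K$. We assume thermal equilibrium, neglect the orbital effect of the field, and set $k_B=1$. The $e_g$ spectral weight, expressed as an energy per site, is [5,9]
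$$K=\frac{2\hbar^2a}{\pi e^2}\sum_{\alpha=x,y,z}\int_0^\infty\sigma_1^{\alpha\alpha}(\omega)\,d\omega=\frac{t\langle\mathcal K\rangle}{N}=-t\frac{\partial f}{\partial t},\tag{2}$$
where $f$ is the free energy per site. For $a=3.86$ Å, $K$ equals 1.53 eV times the effective electron density $N_{eff}$ of Ref. [1].

Let $\Delta$ denote the change produced by the field at fixed $T$. The magnetization $m=\langle S^z\rangle/N$ vanishes at $h=0$, increases with $h$, and is at most $m_s=2-x/2$. Hence $g=-\Delta f=\int_0^hm\,dh'$ obeys
$$0\le g\le hm\le hm_s .\tag{3}$$
Write $f=u-hm-Ts$, where $u$ is the energy without the Zeeman term and $s$ is the entropy. Since $\Delta s=\partial g/\partial T$,
$$-\Delta u=g-hm-T\,\partial g/\partial T .\tag{4}$$
Integration over any temperature interval gives
$$-\int_{T_1}^{T_2}\Delta u\,\frac{dT}{T}=g(T_1)-g(T_2)-\int_{T_1}^{T_2}(hm-g)\frac{dT}{T}\le hm_s .\tag{5}$$
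This is a form of the familiar magnetocaloric area rule [10]. It becomes an optical sum rule whenever $\Delta u$ can be read from the conductivity.

For pure double exchange, meaning $J_H=\infty$ and $U=0$ or $\infty$, we have $V=0$ and $K=-u$. In the opposite limit, adiabatic small polarons with on-site interactions are governed at leading order by an effective Hamiltonian $t^2\mathcal H_2-hS^z$. Here $\mathcal H_2$ depends on the spins, polaron positions and orbital orientations, but not on $t$. For this Hamiltonian Eq. (2) gives $K=-2u$, as in the theory of superexchange [11]. Therefore
$$\boxed{\ \int_{T_1}^{T_2}\Delta K\,\frac{dT}{T}\le p\,hm_s\ }\tag{6}$$
with $p=1$ for pure double exchange and $p=2$ for the small-polaron Hamiltonian. The bandwidth, polaron energy and Curie temperature have all dropped out.

The constant cannot be lowered for a saturated ferromagnet. If $N\to\infty$ and then $h\to0$, both $g/h$ and $m$ tend boundedly to the spontaneous magnetization $m_0(T)$. By Eq. (5), the integral in Eq. (6) divided by $h$ tends to $p[m_0(T_1)-m_0(T_2)]$.

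Next add to pure double exchange any classical harmonic lattice coordinates, coupled linearly to the site charges and orbitals. The coupling may have any strength and the distortions may be cooperative. Let $w$ be the elastic energy and $w'$ the coupling energy per site. Equipartition gives $2w+w'=\nu T$, where $\nu$ is the number of coordinates per site. Thus $-\Delta u=\Delta K+\Delta w$, and
$$\int_{T_1}^{T_2}(\Delta K+\Delta w)\,\frac{dT}{T}\le hm_s .\tag{7}$$
In this model any optical gain above the $p=1$ ceiling requires the field to reduce the distortions. Equation (4) fixes the amount from optical and magnetization data alone.

Two related bounds need fewer assumptions. For arbitrary $V$, Eq. (2) gives $\Delta K=t\,\partial g/\partial t$, so that
$$\int_{t_1}^{t_2}\Delta K\,\frac{dt}{t}=g(t_2)-g(t_1)\le hm_s .\tag{8}$$
A response $\Delta K\gg hm_s$ can therefore persist only over a narrow interval of bandwidths, whatever its mechanism.

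The other bound concerns cooling at finite $J_H$. Let $V\ge0$ be the Hund energy measured from its minimum, and suppose that the ground state is fully polarized, so that $\langle V\rangle=0$ there. At zero field $f(T)\le u(0)$, and hence
$$K(0)-K(T)\le u(T)-u(0)\le Ts\le3.25\,T\qquad(x=0.3).\tag{9}$$
The last step counts all states of a spin $3/2$ and of 0.7 electrons in four spin-orbitals per site: $s\le\ln4-4(0.175\ln0.175+0.825\ln0.825)$.

These limits are small on the scale of the published spectra. At $x=0.3$ and 8.9 T, $hm_s=1.9$ meV. The magneto-transmittance in Ref. [1] peaks at 180 K and retains about half of its peak value at 240 K and a fifth at 15 K. Suppose that $\Delta K$ follows this profile and is monotonic between these temperatures. The integral in Eq. (6) is then at least $[0.5\ln(4/3)+0.2\ln12]\,\Delta K(180\ \mathrm K)$. This requires $\Delta K(180\ \mathrm K)\le3.0p$ meV, which corresponds to $\Delta N_{eff}\le0.002p$, or a net area of $10p\ \Omega^{-1}\mathrm{cm}^{-1}$ eV. Using only the interval from 180 K to 240 K gives $13p$ meV.

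For comparison, the paramagnetic absorption band is 600–700 $\Omega^{-1}$cm$^{-1}$ high [5] and of order 1 eV wide. With the full profile, double exchange thus permits a net gain of only one or two percent of its area. Reference [1] instead reports a large gain that is not compensated within the measured range. We have not digitized those spectra, so our numbers are thresholds: a larger net $e_g$ gain excludes the corresponding class of models.

For cooling, a change of 0.22 in $N_{eff}$ below 2.7 eV has been extracted [12] from the La$_{0.7}$Sr$_{0.3}$MnO$_3$ data of Ref. [5]. This is 0.33 eV, whereas Eq. (9) allows 0.11 eV even at 400 K. Hopping and Hund coupling alone then fail for every $J_H$ that gives a polarized ground state, unless two thirds of the change is compensated by $e_g$ transitions above the cutoff.

We now show that lattice coupling can exceed Eq. (6) without limit. Take one carrier on a periodic cube of $N=L^3$ sites, with $L$ even. Keep one orbital and one classical radial J-T coordinate $q_i$ per site:
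$$\mathcal H=-t\sum_{\langle ij\rangle}(B_{ij}+B_{ji})+\sum_i\Big(v_i-q_in_i+\frac{q_i^2}{4E}\Big)-hS^z .\tag{10}$$
Here $n_i$ projects onto states with the carrier at $i$, $B_{ij}=B_{ji}^\dagger$ moves it from $j$ to $i$, and $E$ is the J-T binding energy. Two cases are treated together.

* **Hole.** A Mn$^{4+}$ hole moves among Mn$^{3+}$ spins $S=2$, with $J_H=\infty$. Then $v_i=0$, and $B_{ij}$ has modulus $(S_{ij}+\frac12)/4$ when the pair has total spin $S_{ij}\le7/2$ [2].
* **Electron.** An electron moves among Mn$^{4+}$ spins $S=3/2$, with any fixed $J_H/t>0$. Then $B_{ij}$ leaves all spins unchanged, and $v_i$ is $J_H$ times the projector onto the low-spin occupied state of site $i$.

In both cases $\|B_{ij}\|\le1$. Since the lattice is bipartite, we may take $B_{ij}=1$ on fully polarized pairs.

Let $W=NK$ be the total weight, and set $\hbar=1$. With the current $J_\alpha=it\sum_i(B_{i+\alpha,i}-B_{i,i+\alpha})$, the Kubo formula gives the weight above a frequency $\Omega$ as
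$$W_>(\Omega)=\sum_\alpha Q(J_\alpha),\qquad Q(O)=\overline{\sum_{\omega_{n'n}>\Omega}\frac{2(p_n-p_{n'})\,|O_{n'n}|^2}{\omega_{n'n}}}.\tag{11}$$
The $p_n$ and $\omega_{n'n}$ are Gibbs probabilities and level differences at fixed $q$, and the bar is the thermal average over $q$. The remainder $W-W_>$ includes the Drude term. Define
$$T_0=tL^{-11/2},\qquad\Theta(T,h)=T\,\frac{\ln\sum_{k=0}^{2S}e^{-kh/T}}{\ln(2S+1)} .\tag{12}$$

*There are a constant $c_0>0$ and couplings $E=E_L\in[c_0t/2,\,5.6t]$ for which the following holds as $L\to\infty$ at any fixed $T/T_0>0$ and $h/T\ge0$.*

*(i) If $\Theta<T_0$, then $W\to6t$ and $W_>(\Omega)\to0$ for every fixed $\Omega>0$.*

*(ii) If $\Theta>T_0$, then $0.4t-o(1)\le W\le(6-c_0)t+o(1)$, and $\limsup|W-W_>(\Omega)|\le C\,\Omega\ln^2(t/\Omega)$ for $0<\Omega<t/2$.*

Thus all the weight lies at zero frequency in the first regime. In the second the weight is smaller, and none of it lies at zero frequency. In the proof $t=1$, $\beta=1/T$ and $b=h/T$. The letters $c$ and $C$ denote positive constants independent of $L$ and $\Omega$.

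We first separate extended from localized states. For a normalized state $\Psi$ put $\Psi_i=n_i\Psi$ and $\phi_i=\|\Psi_i\|$, and define
$$D=\sum_{\langle ij\rangle}(\phi_i-\phi_j)^2,\qquad I=\sum_i\phi_i^4 .$$
Let $G_{ij}=n_i+n_j-B_{ij}-B_{ji}+(v_i+v_j)/6$, so that $G=\sum_{\langle ij\rangle}G_{ij}=6-\mathcal K+\sum_iv_i$. Then
$$a_{ij}^2\equiv\langle G_{ij}\rangle=\|\Psi_i-B_{ij}\Psi_j\|^2+\big(\|\Psi_j\|^2-\|B_{ij}\Psi_j\|^2\big)+\tfrac16\langle v_i+v_j\rangle .\tag{13}$$
It follows that $a_{ij}\ge|\phi_i-\phi_j|$ and $D\le6-\langle\mathcal K\rangle\le\langle G\rangle$. If $a_{ij}=0$, then $\Psi_i=B_{ij}\Psi_j$ and both vectors have maximal spin on the pair. The second term of Eq. (13) enforces this for the hole, and the third for the electron.

Let $\bar\phi$ be the mean of $\phi$. The discrete Sobolev inequality $\|\phi-\bar\phi\|_6^2\le CD$ and Hölder's inequality give $I\le C_1(N^{-1}+D^{3/2})$. If $I\le\eta$, then either $I\le2C_1/N$ or $I\le\eta^{1/3}(2C_1)^{2/3}D$. We can therefore fix $\eta<1/2$ and $c_0>0$ such that, for large $L$ and all $E\le5.6$,
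$$EI\le D/2+C/N\quad\text{if }I\le\eta,\qquad\qquad D\ge c_0\quad\text{if }I\ge\eta .\tag{14}$$
Call a state localized if $I\ge\eta$, and extended otherwise.

Let $e(E)$ be the minimum of $D-EI$ over normalized $\phi$ with $I\ge\eta$. It is continuous in $E$, and $e(0)\ge c_0$. Amplitudes $\sqrt{29/32}$ on one site and $1/8$ on its six neighbors give $D<4.58$ and $I>0.82$, so $e(5.6)<0$. We may therefore choose $E_L$ such that
$$e=NT_0\ln(2S+1)=O(L^{-5/2}).$$
Then $E_L\ge c_0-e\ge c_0/2$. By Eq. (14), a minimizer $\phi\ge0$ cannot have $I=\eta$. It therefore satisfies the Euler-Lagrange equation, which is the case of equality in
$$(6-q_i-\varepsilon)\,\phi_i\le\sum_{j\sim i}\phi_j ,\tag{15}$$
with $q_i=2E\phi_i^2$ and $\varepsilon=2e-D\le-c_0/2$.

Any normalized $\phi\ge0$ obeying Eq. (15), with $\varepsilon\le-c_0/2$ and Euclidean norm $\|q\|\le12$, decays exponentially. Indeed, the set $A=\{i:q_i>c_0/4\}$ has at most $C$ sites. Outside it, $\phi_i\le\theta\max_{j\sim i}\phi_j$ with $\theta=6/(6+c_0/4)<1$. Hence $A$ is nonempty, and iteration gives $\phi_i\le\theta^{\,\mathrm{dist}(i,A)}$.

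We next show that a carrier with small $\langle G\rangle$ leaves almost no spin entropy. The argument is a path comparison of the kind used for Markov chains [13]. Let $\Pi_{kl}$ project onto nonmaximal total spin on the bond $kl$, and put $F(i)=\|\Pi_{kl}\Psi_i\|$. If the bond $ij$ does not touch $kl$, then $\Pi_{kl}$ commutes with $G_{ij}$. Equation (13) applied to $\Pi_{kl}\Psi$ then gives $|F(i)-F(j)|\le a_{ij}$.

Now let $j\ne l$ be a neighbor of $k$, and suppose $a_{jk}=a_{kl}=0$. Then $\Psi_k$ has maximal spin on two overlapping pairs, and so on all three sites. By rotation invariance the same is true of $\Psi_j=B_{jk}\Psi_k$, so $F(j)=0$. These quadratic forms involve only three sites, and finite dimensionality gives $F(j)\le C(a_{jk}+a_{kl})$ for every $\Psi$. Similarly $F(k),F(l)\le Ca_{kl}$.

Join each $i$ to $k$ by a path $\gamma$ of at most $3L$ steps whose shape depends only on $i-k$. Following it until it first meets $k$ or $l$, and using the Schwarz inequality, we obtain
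$$F(i)^2\le CL\Big(a_{kl}^2+\sum_{\langle jj'\rangle\in\gamma}a_{jj'}^2\Big).$$
On summing over $i$ and $kl$, each bond is used at most $CLN$ times. Hence $G\ge cL^{-5}\sum_{\langle kl\rangle}\Pi_{kl}$, and $\beta L^{-5}\to\infty$ by Eq. (12).

For each carrier position, cut the lattice into carrier-free straight segments of fixed length $\ell$, leaving $o(N)$ sites over. Discard the $\Pi_{kl}$ that do not lie inside a segment. Only the ferromagnetic multiplet of each segment survives, contributing $2S\ell+1+o(1)$ to the trace. Since $\ell^{-1}\ln(2S\ell+1)$ can be made arbitrarily small,
$$\mathrm{Tr}\,e^{-\beta G/2}\le e^{o(N)} .\tag{16}$$

The lattice entropy must be controlled to the same accuracy. Normalize $dq$ so that $\int e^{-\beta\|q\|^2/4E}dq=1$. Let $d(q)$ be the distance from $q$ to the set of vectors $2E\rho$, where $\rho$ is a probability distribution on the sites. We use Maurey's sampling argument [14]. The average of $M$ coordinate vectors drawn independently from $\rho$ has mean-square distance at most $1/M$ from $\rho$. The set is therefore covered by $N^M$ balls of radius $2E/\sqrt M$. For any $\delta>0$, some center $y$ satisfies
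$$d(q)^2\ge\frac{\|q-y\|^2}{1+\delta}-\frac{4E^2}{\delta M}.$$
Taking $M=\lceil L^{11/4}\rceil$ and $\delta=L^{-1/8}$ gives
$$\int e^{-\beta d(q)^2/4E}\,dq\le N^M(1+\delta)^{N/2}e^{\beta E/\delta M}=e^{o(N)} .\tag{17}$$

We can now compare the two classes of states. For each $q$, choose a joint eigenbasis of $S^z$ and $G-\sum_iq_in_i$, and call the latter eigenvalue $\varepsilon$. A state has Gibbs weight $e^{-\beta\mathcal E+bS^z}$, where
$$\mathcal E=\varepsilon+\frac{\|q\|^2}{4E}=\big[\langle G\rangle-D\big]+\big[D-EI\big]+\frac{\|q-2E\phi^2\|^2}{4E}.\tag{18}$$
For localized states, $\mathcal E\ge e+d^2/4E$. For extended states, Eq. (14) gives $\mathcal E\ge\langle G\rangle/2-C/N+d^2/4E$. Put $z=\sum_{k=-S}^Se^{bk}$, and note that $\beta/N=o(N)$. Equations (16) and (17), with the Peierls inequality $\sum_ne^{\langle n|O|n\rangle}\le\mathrm{Tr}\,e^O$, bound the two parts of the partition function $Z$:
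$$Z_{loc}\le z^Ne^{-\beta e+o(N)},\qquad Z_{ext}\le e^{bSN+o(N)} .\tag{19}$$

Each right-hand side is also a lower bound on $Z$, up to a factor $e^{o(N)}$. For the second, apply the Peierls inequality to the uniform, fully polarized state. For the first, truncate the minimizer of $D-EI$ at distance $\sqrt L$ from $A$ and normalize it. This changes its energy by $O(\sqrt N\,\theta^{\sqrt L})$. Polarize the $O(L^{3/2})$ spins on its support, and let all other spins take arbitrary $S^z$ values. These states are orthonormal and have $\langle G\rangle=D$. Summing over them and integrating over $q$ gives the required bound.

The logarithm of the ratio of the two expressions in Eq. (19) is
$$N\ln(2S+1)\,(\Theta-T_0)/T+o(N).$$
With probability tending to one, the state is therefore extended in case (i) and localized in case (ii). Equation (19) at inverse temperature $\beta/2$ also shows that $\mathcal E>L^{-2}$ has probability at most $\exp(CN-\beta L^{-2}/2)\to0$. All observables used below are bounded uniformly in $L$, so the exceptional states contribute $o(1)$.

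It remains to find the spectra. The form $Q$ is nonnegative and quadratic, and $Q(O)\le2\langle O^2\rangle/\Omega$. In case (i), $\mathcal E\le L^{-2}$ forces $\langle G\rangle\to0$, and so $W\to6$. Equation (13) gives $\|(J_\alpha\Psi)_i\|\le a_{i,i-\alpha}+a_{i,i+\alpha}$. Hence $W_>\le8\langle G\rangle/\Omega\to0$, which proves (i).

In case (ii), each of the three terms on the right of Eq. (18) lies between 0 and $L^{-2}$. Consequently $\langle\mathcal K\rangle=6-D+o(1)$ with $c_0\le D\le5.6+o(1)$, which gives the bounds on $W$. We also have $\|q\|\le12$ and $\varepsilon=-D+o(1)\le-c_0/2$. Taking the scalar product of the eigenvalue equation with $\Psi_i$ gives Eq. (15). These eigenstates thus decay exponentially away from $A$, a set that depends only on $q$.

Fix $R\ge1$ and consider the sites within distance $R$ of $A$. Each connected component has diameter at most $CR$, so for large $L$ it does not wind around the cube. Let $X_\alpha$ be the carrier coordinate measured from a chosen site in each component. Set $X_\alpha=0$ elsewhere, and also when $\|q\|>12$. Then $\|X_\alpha\|\le CR$, and $J'_\alpha=i[\mathcal H,X_\alpha]$ agrees with $J_\alpha$ on every bond inside the components. Exponential decay gives
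$$\langle(J_\alpha-J'_\alpha)^2\rangle\le C\theta^R+o(1),\qquad\sum_\alpha\langle[X_\alpha,[\mathcal H,X_\alpha]]\rangle=W+O(\theta^R)+o(1).$$
Each double commutator has expectation $\overline{\sum_{\omega_{n'n}>0}2(p_n-p_{n'})\,\omega_{n'n}|(X_\alpha)_{n'n}|^2}$. Its part above $\Omega$ is $Q(J'_\alpha)$, and the rest is at most $2\Omega\|X_\alpha\|^2$. Using $\|J_\alpha\|\le2$ and the Schwarz inequality for $Q$, we find
$$\limsup_{L\to\infty}|W-W_>(\Omega)|\le C\big(\Omega R^2+\theta^{R/2}/\Omega\big).\tag{20}$$
The choice $R=\lceil4\ln\Omega/\ln\theta\rceil$ completes the proof of (ii).

The observations of Ref. [1] have exact counterparts in this result. At zero field $\Theta=T$, while for small fields $\Theta=T-Sh/\ln(2S+1)+O(h^2/T)$. Cooling and applying a field thus cross the same boundary. Both transfer the weight from the polaron band to zero frequency, and both increase its total.

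Fix $h/T_0>0$, however small, and define $T_h>T_0$ by $\Theta(T_h,h)=T_0$. At each temperature between $T_0$ and $T_h$ we have $N\Delta K\ge c_0t-o(1)$, and $|N\Delta K|\le12t$ everywhere. By Fatou's lemma, for large $L$,
$$\frac1{hm_s}\int_{T_0}^{T_h}\Delta K\,\frac{dT}{T}\ge\frac{c\,t}{NT_0}=cL^{5/2}\longrightarrow\infty .\tag{21}$$
For the same hole without lattice coupling, Eq. (6) limits this ratio to 1. For the electron, the boundary $\Theta=T_0$ is independent of $J_H$. In the one-carrier limit this answers the question raised in Ref. [8]: spin disorder can control self-trapping at any nonzero Hund coupling.

The physical mechanism is not new. Competing free and self-trapped states were described by Emin and Holstein [15], and the corresponding lattice threshold was studied by Weinstein [16]. Carrier collapse driven by spin disorder was proposed by Emin, Hillery and Liu [17], and it underlies the mean-field theories [3,4]. What is added here is a proof with all thermal spin and lattice fluctuations included, together with the resulting optical spectrum and its violation of the ceiling.

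Finally, the two parts of the paper differ in their reach. Equations (6)–(9) apply at $x=0.3$ and at any system size. A violation of Eq. (6) establishes a competing energy scale, but does not by itself distinguish the lattice from finite $U$, finite $J_H$ or superexchange. Equation (21) shows that the lattice suffices for one carrier, at a temperature that decreases with system size. We have not proved a corresponding transition at $x=0.3$. For Nd$_{0.7}$Sr$_{0.3}$MnO$_3$, measurements of the conductivity, magnetization and Mn–O bond-length variance in the same field would test the J-T explanation directly through Eqs. (4) and (7).

---

[1] S. G. Kaplan *et al.*, Phys. Rev. Lett. **77**, 2081 (1996); cond-mat/9602075.

[2] P. W. Anderson and H. Hasegawa, Phys. Rev. **100**, 675 (1955).

[3] A. J. Millis, R. Mueller, and B. I. Shraiman, Phys. Rev. B **54**, 5405 (1996).

[4] H. Röder, J. Zang, and A. R. Bishop, Phys. Rev. Lett. **76**, 1356 (1996).

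[5] M. Quijada *et al.*, Phys. Rev. B **58**, 16093 (1998).

[6] A. Chattopadhyay, A. J. Millis, and S. Das Sarma, Phys. Rev. B **61**, 10738 (2000).

[7] A. J. Millis, P. B. Littlewood, and B. I. Shraiman, Phys. Rev. Lett. **74**, 5144 (1995).

[8] B. Michaelis and A. J. Millis, Phys. Rev. B **68**, 115111 (2003).

[9] P. F. Maldague, Phys. Rev. B **16**, 2437 (1977).

[10] A. M. Tishin and Y. I. Spichkin, *The Magnetocaloric Effect and its Applications* (IOP, Bristol, 2003).

[11] G. Khaliullin, P. Horsch, and A. M. Oleś, Phys. Rev. B **70**, 195103 (2004).

[12] P. Friš, D. Munzar, O. Caha, and A. Dubroka, arXiv:1801.02424, Supplemental Material, Sec. D.

[13] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).

[14] G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle (École Polytechnique, 1980–81).

[15] D. Emin and T. Holstein, Phys. Rev. Lett. **36**, 323 (1976).

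[16] M. I. Weinstein, Nonlinearity **12**, 673 (1999).

[17] D. Emin, M. S. Hillery, and N.-L. H. Liu, Phys. Rev. B **35**, 641 (1987).
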